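\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\paths}{\mathcal{P}}
\newcommand{\antichains}{\mathcal{A}}
\newcommand{\chains}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}

\title{Maximum Coverage Antichains and Chains for All $k$ at Once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha_k$ (resp.\ $\beta_k$) be the largest number of vertices covered by $k$ antichains (resp.\ chains) of an acyclic digraph of size $m$. By the Greene-Kleitman theorems, this is also the least $k$-norm of a chain (resp.\ antichain) partition. For one value of $k$, all four problems can be solved in $m^{1+o(1)}$ time [C\'aceres, Grigorjew, Jiamjitrak and Tomescu, 2025]. We study what it costs to serve every $k$ together.
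\begin{itemize}
\item A single random partition can be within a factor $e$ of the optimal $k$-norm, in expectation, for every $k$. We prove that $e$ is \emph{exactly} the best constant, for chains and for antichains, already for permutations. Without randomness the best constant lies between $3$ and $4$. Deciding whether one chain partition is optimal for all $k$ is NP-complete.
\item All values $\alpha_k,\beta_k$ can be computed in $d\cdot m^{1+o(1)}$ time, where $d\le\sqrt{|V|}$ is the Durfee size of the Greene-Kleitman partition. We show that any polynomial saving in $d$ would detect directed cycles of every fixed length in truly subquadratic time. All values, and an exact solution for any given $k$, can also be found in \emph{parameterized linear} time $O(\alpha_1^2|V|+m)$.
\item For every $k\ge2$, the first $k$ \texttt{greedy} antichains may cover only $(1-(1-1/k)^k)\alpha_k$ vertices. This matches the set cover guarantee and solves the open problem of C\'aceres et al.
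\end{itemize}
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a directed acyclic graph (DAG), and put $n=|V|$ and $m=|V|+|E|$. Two vertices are comparable if one reaches the other. A chain is a set of pairwise comparable vertices, and an antichain is a set of pairwise incomparable ones. Problem MA-$k$ (resp.\ MC-$k$) asks for $k$ antichains (resp.\ chains) with the largest union, whose size is denoted $\alpha_k$ (resp.\ $\beta_k$). The \emph{$k$-norm} of a partition $\chains$ of $V$ is
\[
\|\chains\|_k=\sum_{C\in\chains}\min(|C|,k).
\]
Problem MCP-$k$ (resp.\ MAP-$k$) asks for a chain (resp.\ antichain) partition of least $k$-norm. Extending the theorems of Dilworth and Mirsky, the Greene-Kleitman (GK) theorems~\cite{GK,Greene} say that these least norms are $\alpha_k$ and $\beta_k$. They also say that the numbers $\lambda_j=\beta_j-\beta_{j-1}$ form an integer partition $\lambda$, whose conjugate lists the increments of $\alpha$. For a permutation, $\lambda$ is the Robinson-Schensted shape.

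Frank~\cite{Frank} connected these theorems to minimum cost flow, and Gavril~\cite{Gavril} solved MA-$k$ in $O(n^3)$ time. Kogan and Parter solved MC-$k$ in $m^{1+o(1)}$ time~\cite{KP22} and MA-$k$ in $(km)^{1+o(1)}$ time~\cite{KP24}. C\'aceres, Grigorjew, Jiamjitrak and Tomescu~\cite{CGJT} then combined Schrijver's flow network with fast flow algorithms~\cite{Chen,Brand} to solve all four problems in $m^{1+o(1)}$ time. Up to subpolynomial factors, this closes the case of a single $k$.

The picture is different when $k$ is not fixed in advance. Some DAGs have no partition that is optimal for every $k$~\cite{GK,West}. The \texttt{greedy} algorithm, which repeatedly removes a largest chain or antichain, does not need to know $k$, but its partitions can be off by a logarithmic factor~\cite{CGJT}. This leaves three questions. How close to optimal can one partition be for all $k$? Can the whole of $\lambda$ be found as fast as one of its partial sums? What is the true coverage guarantee of \texttt{greedy} antichains?

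\subsection{Overview of our results}

Our main result concerns the first question. A \emph{permutation DAG} is a DAG whose reachability order is the intersection of two linear orders.

\begin{theorem}\label{thm:one}
The following statements hold for chain partitions. They also hold for antichain partitions, with $\beta_k$ in place of $\alpha_k$.
\begin{enumerate}
\item[(i)] In $m^{1+o(1)}$ time we can sample a partition $\chains$ with $\E\|\chains\|_k\le e\,\alpha_k$ for all $k$, and compute a partition with $\|\chains\|_k\le4\alpha_k$ for all $k$.
\item[(ii)] For every $c<e$ there is a permutation DAG in which every random partition $\chains$ has $\E\|\chains\|_k>c\,\alpha_k$ for some $k$.
\item[(iii)] For every $c<3$ there is a permutation DAG in which every partition $\chains$ has $\|\chains\|_k>c\,\alpha_k$ for some $k$.
\end{enumerate}
\end{theorem}

Part (i) is the doubling argument from online bidding~\cite{CKNY}. Fukunaga, Halld\'orsson and Nagamochi~\cite{FHN} already applied it to colorings with concave costs, and we only add the running time that~\cite{CGJT} provides. Our contribution is parts (ii) and (iii). They are unconditional, they show that doubling is optimal among random partitions, and they show that randomness is needed to reach $e$.

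Transitivity prevents us from simply superimposing independent optimal solutions for different $k$. We instead build an order on words in which any partition has to play a bidding game after every prefix.

The proof also determines how far the GK theorems extend to other costs. For every concave nondecreasing $f$ with $f(0)=0$,
\begin{equation}\label{eq:concave}
\sum_j f(\lambda_j)\ \le\ \min_{\chains}\sum_{C\in\chains}f(|C|)\ \le\ e\sum_j f(\lambda_j),
\end{equation}
where $\chains$ ranges over chain partitions, and no smaller constant works. It is hard to recognize the DAGs in which nothing is lost.

\begin{theorem}\label{thm:np}
It is NP-complete to decide whether a DAG has a chain partition solving MCP-$k$ for every $k$. This holds even if $\beta_1=4$, and even if only $k=1$ and $k=3$ are required.
\end{theorem}

We next turn to the values. The \emph{Durfee size} of $G$ is $d=\max\{j:\lambda_j\ge j\}$. It satisfies $d\le\min(\alpha_1,\beta_1,\sqrt n)$.

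\begin{theorem}\label{thm:values}
All values $\alpha_k$ and $\beta_k$ can be computed in time $d\cdot m^{1+o(1)}$, and also in time $O(\alpha_1^2n+m)$. For any given $k$, MA-$k$ can be solved exactly in time $O((1+\alpha_k/k)m)$, and also in time $O(\alpha_1^2n+m)$.
\end{theorem}

The ingredients here are classical. The last two bounds nevertheless improve the $\tilde O(\alpha_km)$-time algorithm of~\cite{CGJT}, and replace their $(1-1/e)$ approximation, which takes $O(\alpha_1^2n+(\alpha_1+k)m)$ time, by an exact solution. Our next result gives evidence that the factor $d$ in the first bound is inherent. A DAG has \emph{$h$ layers} if its vertices are split into $h$ ordered classes and every edge goes from one class to the next.

\begin{theorem}\label{thm:reduction}
Let $H$ be a DAG of size $M$ with $h$ layers. Let $s_1,\dots,s_p$ lie in its first layer and $t_1,\dots,t_p$ in its last layer. In time $O(M+p^2+ph)$ we can build a DAG $G$ of Durfee size $O(p+h)$ and integers $k_1,\dots,k_p$ such that, for every $i$,
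\[
s_i\text{ reaches }t_i\text{ in }H\iff \alpha_{k_i}=n-i^2-(i-1)^2\text{ in }G.
\]
\end{theorem}

\begin{corollary}\label{cor:cycle}
Suppose that $\lambda$ can be computed in $d^{1-\eta}m^{1+o(1)}$ time for some $\eta\in(0,1]$. Then, for every fixed $h$, a directed $h$-cycle in a digraph of size $M$ can be detected in randomized time $M^{2-\eta/2+o(1)}$.
\end{corollary}

Such an algorithm would refute the $k$-Cycle hypothesis~\cite{Ancona}. Several other fine-grained hypotheses have recently been refuted~\cite{AV,Fischer}, so the corollary is best read as a reduction. The idea of switching queries on and off in turn comes from Dahlgaard's lower bounds for incremental matching~\cite{Dahlgaard}. In our case the graph is static and $k$ plays the role of time.

Finally, $k$ steps of \texttt{greedy} always cover a $1-(1-1/k)^k$ fraction of the optimum~\cite{NWF}. C\'aceres et al.~\cite{CGJT} proved this tight for chains. For antichains they proved it tight when $k=2,3$, gave examples of ratio at most $3/4$ for larger $k$, and asked about the general case.

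\begin{theorem}\label{thm:greedy}
For every $k\ge2$ there is a DAG on which some run of \texttt{greedy} covers exactly $(1-(1-1/k)^k)\alpha_k$ vertices with $k$ antichains. This ratio can be approached arbitrarily closely by DAGs on which all $k$ choices are forced.
\end{theorem}

We leave several things open. We do not determine the deterministic constant in Theorem~\ref{thm:one}, and Theorem~\ref{thm:reduction} does not apply to permutation DAGs. Nor do we settle Berge's conjectured extension of the GK theorems to digraphs with cycles. Appendix~\ref{app:berge} proves one case of it, which we have not seen in the literature.

After the preliminaries, Sections~\ref{sec:one} and~\ref{sec:np} deal with single partitions, Sections~\ref{sec:values} and~\ref{sec:reduction} with computing all values, and Section~\ref{sec:greedy} with \texttt{greedy}.

\section{Preliminaries and Schrijver's network}\label{sec:prelim}

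We write $[t]=\{1,\dots,t\}$ and set $\alpha_0=\beta_0=0$. Paths in a collection $\paths$ may intersect, and $V(\paths)$ is the set of vertices they cover. Replacing a vertex by \emph{twins} means replacing it by an antichain whose members have its in- and out-neighbors.

\begin{theorem}[Greene and Kleitman~\cite{GK}, Greene~\cite{Greene}]\label{thm:GK}
The least $k$-norm of a chain partition is $\alpha_k$, and that of an antichain partition is $\beta_k$. The sequence $\lambda_j=\beta_j-\beta_{j-1}$ is nonincreasing, and $\alpha_k=\sum_j\min(\lambda_j,k)$.
\end{theorem}

Since $\lambda$ and the increments of $\alpha$ are conjugate,
\begin{equation}\label{eq:dual}
\alpha_k=\min_{j\ge0}\,(n-\beta_j+jk),\qquad \beta_k=\min_{j\ge0}\,(n-\alpha_j+jk).
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{CGJT}}]\label{thm:single}
For any given $k$, MA-$k$ and MC-$k$ can be solved in $m^{1+o(1)}$ time.
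\end{theorem}

We use the flow network of~\cite{CGJT}, which adapts one of Schrijver. It has a source $s$, a sink $t$, and nodes $v^{in},v^{out}$ for each $v\in V$. Each $v$ has a \emph{covering edge} $(v^{in},v^{out})$ of capacity $1$ and cost $-1$. The remaining edges have infinite capacity and cost $0$. They are $(s,v^{in})$, $(v^{out},t)$ and a second edge $(v^{in},v^{out})$ for each $v\in V$, and $(u^{out},v^{in})$ for each $(u,v)\in E$. An integral flow of value $j$ decomposes into $j$ paths of $G$, so the least cost of such a flow is $-\beta_j$.

\section{One Partition for All $k$}\label{sec:one}

\begin{lemma}[Theorem~\ref{thm:one}, part (i)]\label{lem:doubling}
In $m^{1+o(1)}$ time we can obtain a chain or antichain partition within a factor $4$ of optimal for every $k$, and a random one within a factor $e$ in expectation for every $k$.
\end{lemma}
\begin{proof}
We treat chains; antichains are symmetric by~\eqref{eq:dual}. For a sequence $1\le x_0<x_1<\cdots$, solve MC-$\lfloor x_i\rfloor$ for $i=0,1,\dots$ until $x_i\ge n$. Assign each vertex to the first chain found that contains it. This gives a chain partition $\chains$.

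Fix $k$ and let $j$ attain the minimum for $\alpha_k$ in~\eqref{eq:dual}. If $j=0$, then $\|\chains\|_k\le n=\alpha_k$. Otherwise let $i$ be least with $x_i\ge j$. The chains from steps $0,\dots,i$ cover at least $\beta_j$ vertices, so
\[
\|\chains\|_k\le k(x_0+\dots+x_i)+n-\beta_j.
\]
For $x_i=2^i$ the sum is below $4j$. Now take $x_i=e^{i+U}$ with $U$ uniform in $[0,1)$. The first term that is at least $j$ is distributed as $je^U$, and so has mean $(e-1)j$. The sum is at most $e/(e-1)$ times this term, so its mean is at most $ej$. Both choices use Theorem~\ref{thm:single} only $O(\log n)$ times.
\end{proof}

We now build the order behind both lower bounds. Fix positive integers $j_1\le\dots\le j_t$. A word over $[t]$ is \emph{admissible} if, for every $i$, it has at most $j_i$ letters from $[i]$. Let $P=P(j_1,\dots,j_t)$ be the set of nonempty admissible words. The \emph{type} of a word is its last letter. For letters $a,b$ and words $\sigma,\tau$, the relations of $P$ are
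\[
\sigma a<\sigma b\tau\qquad\text{whenever } b\le a\text{ and }\tau\text{ is nonempty}.
\]

\begin{lemma}\label{lem:words}
The relation $<$ is the intersection of two linear orders. Every chain of elements of type at most $i$ has at most $j_i$ members.
\end{lemma}
\begin{proof}
Put a bar on the last letter of each word, so that no word is a prefix of another. Consider the lexicographic orders given by the two alphabet orders
\[
\bar t,\ t,\ \overline{t-1},\ t-1,\ \dots,\ \bar1,\ 1
\qquad\text{and}\qquad
\bar1,\ \bar2,\ \dots,\ \bar t,\ 1,\ 2,\ \dots,\ t.
\]
One letter precedes another in both lists exactly when they are $\bar a$ and $b$ with $b\le a$. This proves the first claim.

The members of a chain have distinct lengths. At the position where any member ends, the longest member has a letter that is at most that member's type. Admissibility gives the second claim.
\end{proof}

A \emph{coloring} of $P$ gives distinct colors to comparable elements. We write $n_i$ for the number of colors it uses on elements of type at most $i$. For any one $i$, Mirsky's theorem gives a coloring with $n_i\le j_i$. We will show that no coloring comes close to this for all $i$.

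Let $w=b_1\cdots b_J$ be admissible and put $\sigma_r=b_1\cdots b_{r-1}$. We say that $w$ \emph{marks in round $r$} the words $\sigma_ra$ with $a\ge b_r$. These words are admissible, and words marked in different rounds are comparable. Hence
\begin{equation}\label{eq:marked}
\text{elements marked in different rounds have different colors.}
\end{equation}

A random word gives the constant $e$.

\begin{lemma}\label{lem:e}
For every $c<e$ there are $j_1\le\dots\le j_t$ such that every coloring of $P(j_1,\dots,j_t)$ satisfies $\frac1t\sum_{i=1}^tn_i/j_i>c$.
\end{lemma}
\begin{proof}
Choose $q>1$ close to $1$, then a large integer $T$, and then a much larger $t$, so that
\[
\kappa:=\frac{e\,(1-q^{-T})\ln q}{q-1}\quad\text{satisfies}\quad\frac{\kappa\,(t-T)}{qt}>c.
\]
Put $p_i=q^{i-t}$ and $j_i=\lceil qp_iJ\rceil$, where $J$ will tend to infinity. Draw $w=b_1\cdots b_J$ with independent letters and $\Pr[b_r\le i]=p_i$. By the law of large numbers, $w$ is admissible with probability $1-o(1)$.

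Fix a coloring. For any word $\sigma$, split the letters $a\in[t]$ into \emph{groups} according to the color of $\sigma a$. If $\sigma a$ is not admissible, then $a$ forms a group on its own. Let $X_i$ be the number of pairs $(r,Q)$ such that $Q$ is a group for $\sigma_r$ with $\min Q\le i$ and $\max Q\ge b_r$.

Suppose $w$ is admissible. The color of such a pair appears on an element marked in round $r$, and also on an element of type at most $i$. By~\eqref{eq:marked}, distinct pairs have distinct colors, so $X_i\le n_i$. Since $X_i\le tJ$ always holds, we get $n_i\ge\E X_i-o(J)$, uniformly over all colorings.

Now condition on $\sigma_r$. A group $Q$ with $a=\min Q\le t-T$ contributes to $\sum_iX_i/p_i$, in expectation,
\[
p_{\max Q}\sum_{i=a}^t\frac1{p_i}
\ \ge\ q^{|Q|-1}\sum_{s=0}^{T}q^{-s}
\ \ge\ q^{|Q|}\,\frac{1-q^{-T}}{q-1}
\ \ge\ \kappa|Q|.
\]
The last step uses $e^x\ge ex$ with $x=|Q|\ln q$. These groups contain all the letters of $[t-T]$. Summing over the $J$ rounds gives $\sum_in_i/p_i\ge\kappa(t-T)J-o(J)$. Therefore
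\[
\frac1t\sum_i\frac{n_i}{j_i}\ge\frac{\kappa(t-T)}{qt}-o(1),
\]
which exceeds $c$ for large $J$.
\end{proof}

A word chosen in response to the coloring gives the constant $3$.

\begin{lemma}\label{lem:three}
For every $c<3$ there are $j_1\le\dots\le j_t$ such that every coloring of $P(j_1,\dots,j_t)$ has $n_i>cj_i$ for some $i$.
\end{lemma}
\begin{proof}
We may assume $c>2$. Write $S_i=j_1+\dots+j_i$ and $S_0=0$.

\textbf{The sequence.} Choose $j_1$ with $c':=c+1/j_1<3$. As long as $S_i\le cj_i$, set
\[
j_{i+1}=\lfloor cj_i-S_{i-1}\rfloor+1.
\]
Then $j_{i+1}>j_i$ and
\begin{equation}\label{eq:growth}
S_{i-1}+j_{i+1}>cj_i.
\end{equation}
While the process runs, $u_i=S_{i-1}/j_i$ lies in $[0,c-1]$, and
\[
u_{i+1}-u_i\ \ge\ \frac{1+u_i}{c'-u_i}-u_i\ =\ \frac{(1-u_i)^2+(3-c')u_i}{c'-u_i}.
\]
On that interval the right side is bounded below by a positive constant. So the process stops at some $t$, and $S_t>cj_t$.

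\textbf{The word.} Suppose that some coloring has $n_i\le cj_i$ for all $i$. Call an element \emph{fresh} if its color appears on no element of smaller type. We build an admissible word letter by letter. For the current prefix $\sigma$, let $\rho_i$ be $j_i$ minus the number of letters of $\sigma$ in $[i]$.

While $\rho_t>0$, play a round as follows. Start at $a=t$, and \emph{descend} from $a$ to $a-1$ as long as
\[
a>1,\qquad \rho_{a-1}>0,\qquad\text{and}\qquad(\sigma a\text{ is fresh, or }\rho_{a-1}=\rho_a).
\]
Then append the final $a$ to $\sigma$. This lowers $\rho_a,\dots,\rho_t$ by one.

At the final letter we have $\rho_a>0$, and either $a=1$ or $\rho_{a-1}<\rho_a$. Hence $0\le\rho_1\le\dots\le\rho_t$ is preserved, and every word $\sigma a$ that we inspect is admissible. At the end all $\rho_i$ are zero, so exactly $j_i$ elements of type $i$ are marked.

\textbf{The count.} We show by induction that the marked elements of type at most $i$ carry at least $S_i$ colors. For $i=1$ this is~\eqref{eq:marked}. Let $i>1$.

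Suppose that some round descends from $i$ although $\sigma i$ is not fresh. Then $\rho_{i-1}=\rho_i>0$ in that round. The equality persists, so no later round stops at $i$. In earlier rounds $\rho_{i-1}>0$, so each round that stops at $i$ does so at an element that is not fresh. There are $j_i-j_{i-1}$ such rounds, and they mark nothing of smaller type. By~\eqref{eq:marked} and the induction hypothesis,
\[
n_{i-1}\ge S_{i-1}+j_i-j_{i-1}=S_{i-2}+j_i.
\]
By~\eqref{eq:growth} this exceeds $cj_{i-1}$, a contradiction.

So each marked element of type $i$ is fresh, or lies in a round that marks nothing of smaller type. By~\eqref{eq:marked}, these $j_i$ elements add $j_i$ new colors. This completes the induction. In particular $n_t\ge S_t>cj_t$, contrary to our assumption.
\end{proof}

It remains to turn color counts into $k$-norms.

\begin{lemma}\label{lem:transfer}
For every $P=P(j_1,\dots,j_t)$ and $\delta>0$ there are a permutation DAG and integers $k_1,\dots,k_t$ with the following property. For every antichain partition $\antichains$, either $\|\antichains\|_{k_i}\ge3t\,\beta_{k_i}$ for some $i$, or $P$ has a coloring with
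\[
\frac{\|\antichains\|_{k_i}}{\beta_{k_i}}\ge(1-\delta)\frac{n_i}{j_i}\qquad\text{for all }i.
\]
\end{lemma}
\begin{proof}
Let $R$ be a large integer and $k_i=R^{2(t-i)}$. Replace each element of type $i$ by $Rk_i$ twins. Listing the twins in opposite orders in the two linear orders of Lemma~\ref{lem:words} shows that the result is a permutation DAG.

The twins of types at most $i$ split into $j_i$ antichains, by Lemma~\ref{lem:words} and Mirsky's theorem. There are at most $|P|k_i/R$ other vertices. By~\eqref{eq:dual},
\[
\beta_{k_i}\le(j_i+|P|/R)\,k_i.
\]

Suppose that all twins of some element of type $i$ lie in classes of $\antichains$ of size less than $k_i$. Then $\|\antichains\|_{k_i}\ge Rk_i$, which gives the first alternative for large $R$.

Otherwise, color each element of type $i$ by a class of size at least $k_i$ that contains one of its twins. This is a coloring of $P$. Since $k_1>\dots>k_t$, every color used on types at most $i$ is a class of size at least $k_i$. Thus $\|\antichains\|_{k_i}\ge n_ik_i$, which gives the second alternative for large $R$.
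\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Part (i) is Lemma~\ref{lem:doubling}. For antichains, part (iii) follows from Lemma~\ref{lem:three}, applied with a constant between $c$ and $3$, and Lemma~\ref{lem:transfer} with small $\delta$. In the same way, for $c<e$, Lemmas~\ref{lem:e} and~\ref{lem:transfer} give a permutation DAG in which
\begin{equation}\label{eq:average}
\frac1t\sum_{i=1}^t\frac{\|\antichains\|_{k_i}}{\beta_{k_i}}>c\qquad\text{for every antichain partition }\antichains.
\end{equation}
Taking expectations proves part (ii). Reversing one of the two linear orders exchanges chains and antichains, so both parts also hold for chains.
\end{proof}

To obtain~\eqref{eq:concave}, note that on $\{0,\dots,n\}$ the function $f$ is a nonnegative combination of the functions $\min(\cdot,k)$. The two inequalities then follow from Theorem~\ref{thm:GK} and Theorem~\ref{thm:one}(i). The chain version of~\eqref{eq:average}, with $f(x)=\sum_i\min(x,k_i)/\alpha_{k_i}$, shows that $e$ cannot be lowered.

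\section{Exact Simultaneous Optimality Is NP-Complete}\label{sec:np}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Both versions are in NP, since the values $\alpha_k$ are computable in polynomial time. We reduce from positive one-in-three SAT, which is NP-complete~\cite{Schaefer}. An instance has $r$ clauses of three unnegated variables. It asks for an assignment that makes exactly one variable of each clause true.

Order the occurrences of each variable cyclically, and let $o^+$ follow the occurrence $o$. Create vertices $a_o,b_o,c_o,t_o,f_o$ for each occurrence $o$, and $z_C,g_C,g'_C$ for each clause $C$. If $o$ lies in $C$, add the edges
\[
a_o\to b_o,\qquad b_o\to t_o,f_o,\qquad c_o\to f_o,t_{o^+},\qquad t_o\to z_C,\qquad f_o\to g_C,g'_C.
\]
The DAG has four layers, of sizes $3r,6r,6r,3r$. Unions of layers give $\alpha_1\ge6r$, $\alpha_2\ge12r$, $\alpha_3\ge15r$ and $\alpha_4=18r$.

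The chains $a_ob_ot_o$ and $c_of_o$ extend to cover the last layer, so $\alpha_1=6r$. There are also $3r$ disjoint chains of size four: in each clause, route one occurrence through $t_o$ and the other two through $f_o$. Together with singletons they have $3$-norm $15r$, so $\alpha_3=15r$.

Suppose that $\chains$ solves both MCP-$1$ and MCP-$3$. It has $6r$ chains, so it matches the two middle layers perfectly. Between these layers each variable forms one even cycle, which has two perfect matchings. Hence a variable either has every $b_o$ matched to $t_o$, in which case we call it true, or has every $b_o$ matched to $f_o$.

Since $\|\chains\|_3=n-3r$, there are $3r$ chains of size four. They cover the last layer, and each starts with some $a_o,b_o$. The chain ending at $z_C$ therefore passes through a true occurrence of $C$. The chains ending at $g_C$ and $g'_C$ pass through two false ones. So the assignment is a solution.

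Conversely, a solution selects a perfect matching of the middle layers in the same way. The matching extends to a partition into $3r$ chains of size four and $3r$ chains of size two. Its $k$-norm is $6r$, $12r$ and $15r$ for $k=1,2,3$, and $18r$ for $k\ge4$. It is therefore optimal for every $k$.
\end{proof}

\section{All Values, and MA-$k$ in Parameterized Linear Time}\label{sec:values}

The first bound uses a standard observation about Young diagrams.

\begin{lemma}[Theorem~\ref{thm:values}, part I]\label{lem:durfee}
We can compute $\lambda$ in $d\cdot m^{1+o(1)}$ time.
\end{lemma}
\begin{proof}
Compute $\alpha_i$ and $\beta_i$ by Theorem~\ref{thm:single} for $i=1,2,\dots$ until $\lambda_i<i$. This takes $d+1$ steps and gives the first $d$ rows and the first $d$ columns of $\lambda$. Every cell of $\lambda$ lies in one of them.
\end{proof}

The other bounds use successive shortest paths with Dial's bucket queue~\cite{AMO}. We read antichains off distances, as in~\cite{Frank,CGJT}.

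\begin{lemma}[Theorem~\ref{thm:values}, part II]\label{lem:ssp}
We can compute $\lambda$ in $O(\alpha_1m)$ time, and solve MA-$k$ in $O((1+\alpha_k/k)m)$ time.
\end{lemma}
\begin{proof}
Let $f_0$ be the zero flow in the network of Section~\ref{sec:prelim}. Let $\pi_j$ denote distance from $s$ in the residual graph of $f_j$. Obtain $f_{j+1}$ by sending one unit along a shortest path to $t$. Then $f_j$ has least cost among flows of value $j$, so $\pi_j(t)=-\lambda_{j+1}$.

Every node is reached from $s$ by uncapacitated edges of cost zero, and there are at most $n$ edges of cost $-1$. Hence $-n\le\pi_j\le0$. The network is acyclic, so $\pi_0$ takes $O(m)$ time. With $\pi_j$ as potentials, the residual edges of $f_{j+1}$ have nonnegative reduced costs, and all reduced distances are integers in $[0,n]$. Dijkstra's algorithm with buckets thus finds $\pi_{j+1}$ in $O(m)$ time. Since $\lambda$ has $\alpha_1$ parts, the first claim follows.

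For MA-$k$, assume $k\le n$ and let $j$ be the number of parts of $\lambda$ larger than $k$. Then $j\le\alpha_k/k$. Add an edge $(s,t)$ of cost $-k$ to the residual graph of $f_j$. This creates no negative cycle, because a residual path from $t$ to $s$ yields a flow of value $j-1$ and so costs at least $\lambda_j>k$.

Let $\pi$ be the new distances from $s$. As $\lambda_{j+1}\le k$, we have $\pi(t)=-k$. The new edge leaves $s$, so one more run of Dijkstra's algorithm, with potentials $\pi_j$ and buckets $-n,\dots,n$, finds $\pi$. For $i\in[k]$ put
\[
A_i=\{v:\ \pi(v^{out})<\pi(v^{in})=1-i\}.
\]
The function $\pi$ does not increase along uncapacitated edges. So it takes values in $[-k,0]$, and each $A_i$ is an antichain.

The $n-\beta_j$ vertices whose covering edge is unused all lie in $\bigcup_iA_i$. Along each of the $j$ flow paths, $\pi$ falls from $0$ to $-k$. It is constant across the path's edges of cost zero, and falls by at most one across its covering edges. Covering edges have capacity one, so this gives $jk$ further vertices of $\bigcup_iA_i$. The total is $n-\beta_j+jk$, which is at least $\alpha_k$ by~\eqref{eq:dual}.
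\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
By Lemmas~\ref{lem:durfee} and~\ref{lem:ssp}, only the bounds $O(\alpha_1^2n+m)$ remain. Within this time we can compute a minimum path cover~\cite{MPC}, and from it a partition into $\alpha_1$ chains. For each vertex and each chain, keep only the edge to the earliest out-neighbor in that chain. Every deleted edge is implied by a longer path of $G$, so the transitive reduction survives and reachability is unchanged. At most $\alpha_1n$ edges remain. Apply Lemma~\ref{lem:ssp}, noting that $\alpha_k/k\le\alpha_1$.
\end{proof}

\section{Computing All Values Answers Reachability Queries}\label{sec:reduction}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
For $j\in[p]$ let $\ell_j=2p-j+1$. Add to $H$ four new paths, which we call \emph{pieces}. The pieces $X_j$ and $Y_j$ have $\ell_j$ vertices, and $X'_j$ and $Y'_j$ have $\ell_j-1+h$ vertices. Add the edges
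\[
X_j\to s_j,\qquad t_j\to Y_j,\qquad X_j\to Y'_j,\qquad X'_j\to Y_j,
\]
where an edge leaves a piece from its last vertex and enters a piece at its first vertex. This defines $G$.

The pieces have $O(p^2+ph)$ vertices in total, and a chain has at most $h$ vertices in $H$. Hence $d^2\le\beta_d\le O(p^2+ph)+dh$, and so $d=O(p+h)$.

Fix $i$ and put $k=k_i=2\ell_i-1+h$. Note that $k>2p+h$. By~\eqref{eq:dual}, $n-\alpha_k$ is the largest \emph{profit} $|V(\paths)|-k|\paths|$ of a collection of paths. Take an optimal collection with as few paths as possible. Extend each path so that it contains the whole of every piece it meets. The collection remains optimal. By minimality, each path has more than $k$ vertices that lie on no other path.

A path meets at most two pieces, and a path that meets a primed piece avoids $H$. So one piece of a path, together with the part of the path in $H$, has at most $2p+h<k$ vertices. Consequently every path of the collection contains two pieces, and no piece is shared.

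Give $X_j$ and $Y_j$ weight $i-j+\frac12$, and give $X'_j$ and $Y'_j$ weight $i-j-\frac12$. A path with two whole pieces is $X_jY'_j$, or $X'_jY_j$, or runs from some $X_j$ through $h$ vertices of $H$ to some $Y_{j'}$. In each case its number of vertices minus $k$ equals the weight of its two pieces. The profit is therefore at most the total weight of the pieces used.

No weight is zero. The positive pieces are $X_j,Y_j$ for $j\le i$ and $X'_j,Y'_j$ for $j<i$. Their total weight is $i^2+(i-1)^2$. So the profit reaches this value only if exactly these pieces are used. In that case, for each $j<i$, the piece $X'_j$ must be paired with $Y_j$, and $Y'_j$ with $X_j$. This leaves $X_i$ paired with $Y_i$, so $s_i$ reaches $t_i$.

Conversely, if $s_i$ reaches $t_i$, then this pairing gives disjoint paths of profit $i^2+(i-1)^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cycle}]
We use color coding~\cite{AYZ}. Assign each vertex a random class in $\mathbb Z_h$, and keep only the edges from one class to the next. A given $h$-cycle survives with constant probability. Split each vertex of class $0$ into a copy with its out-edges and a copy with its in-edges. We obtain a DAG with $h+1$ layers, and an $h$-cycle has survived exactly when one copy of some vertex reaches the other.

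Answer these at most $M$ queries in batches of $p=\lceil\sqrt M\rceil$, using Theorem~\ref{thm:reduction}. There are $O(\sqrt M)$ batches. Each has $m=O(M)$ and $d=O(\sqrt M)$, so the total time is $M^{2-\eta/2+o(1)}$.
\end{proof}

\section{The Exact Ratio of Greedy on Antichains}\label{sec:greedy}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
The vertices are the pairs $(j,x)$ with $j\in[k]$ and $x\in[k]^k$. There is an edge from $(j,x)$ to $(j+1,y)$ whenever $y\le x$ coordinatewise. The $k$ layers are antichains, so $\alpha_k=k^{k+1}$. For each $i\in[k]$, the quantity $j-x_i$ strictly increases along every edge. Hence $D_i=\{(j,x):x_i=j\}$ is an antichain.

Let $U_i=V\setminus(D_1\cup\dots\cup D_i)$ for $0\le i\le k$. Layer $j$ of $U_i$ consists of the vectors whose first $i$ coordinates avoid $j$. It has $w_i=(k-1)^ik^{k-i}$ members. Replacing every $j+1$ by $j$ in those coordinates is a bijection from layer $j$ of $U_i$ to layer $j+1$ of $U_i$, and it follows edges of the DAG. So $U_i$ splits into $w_i$ paths, and its antichains have size at most $w_i$.

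For $i<k$, the antichain $A_{i+1}=D_{i+1}\cap U_i$ takes a $1/k$ fraction of each of the $k$ layers of $U_i$. Its size is $w_i$, so it is a maximum antichain of $U_i$. Therefore \texttt{greedy} may choose $A_1,\dots,A_k$ in this order. It leaves $|U_k|=(1-1/k)^k\alpha_k$ vertices uncovered.

To force the choices, replace each vertex of $A_i$ by $R+k+1-i$ twins, and each vertex of $U_k$ by $R$ twins. An antichain of $U_{i-1}$ has at most $|A_i|$ vertices, and the vertices of $A_i$ have strictly more twins than the other vertices of $U_{i-1}$. So the twins of $A_i$ form the unique maximum antichain at step $i$. As $R\to\infty$, the ratio tends to $1-(1-1/k)^k$.
\end{proof}

\appendix

\section{A Case of Berge's Conjecture}\label{app:berge}

Let $\paths$ be a partition of a loopless digraph into directed paths, with least $k$-norm. Berge~\cite{Berge} conjectured that there are $k$ disjoint stable sets such that each $P\in\paths$ meets $\min(|P|,k)$ of them. See~\cite{BH} for known cases. Call a path \emph{long} if it has more than $k$ vertices. The following statement contains the acyclic case and the Gallai-Roy case, and covers every optimal partition with one long path.

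\begin{proposition}
Berge's conclusion holds if no directed cycle meets two long paths of $\paths$.
\end{proposition}
\begin{proof}
Let $W$ be the set of vertices outside the long paths. Build a spanning subgraph $H$ in three steps.
\begin{enumerate}
\item Extend the arcs of $\paths$ inside $W$ to a maximal acyclic set of arcs inside $W$.
\item Add the arcs of the long paths, all arcs between different long paths, and all arcs from $W$ to long paths. By the hypothesis, no cycle arises.
\item Add arcs from long paths to $W$ as long as $H$ stays acyclic.
\end{enumerate}

Take the network of Section~\ref{sec:prelim} for $H$. Delete the uncapacitated edges $(v^{in},v^{out})$, and add an uncapacitated edge $(t,s)$ of cost $k$. Integral circulations now correspond to families of disjoint paths of $H$. The optimality of $\paths$ implies that its long paths form a circulation of least cost. By the optimality conditions for circulations~\cite{AMO}, there are integers $x(v)\ge0$ and $y(v)\le k$, attached to $v^{in}$ and $v^{out}$, such that:
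\begin{itemize}
\item $y(u)\le x(v)$ for every arc $(u,v)$ of $H$, with equality on the arcs of long paths;
\item $y(v)\ge x(v)+1$ on $W$, and $y(v)\le x(v)+1$ on long paths;
\item every long path starts with $x=0$ and ends with $y=k$.
\end{itemize}

Give each $w\in W$ the color $y(w)\in[k]$. On each long path, and for each $c\in[k]$, give color $c$ to the first vertex with $y\ge c$. That vertex has $x=c-1$ and $y=c$. Every colored vertex $v$ thus has color $y(v)>x(v)$, so colors strictly increase along arcs of $H$ between colored vertices. In particular, each $P\in\paths$ receives $\min(|P|,k)$ distinct colors.

It remains to check the arcs $(u,w)$ outside $H$ with both ends colored. If both ends lie on one long path, their colors differ. If both lie in $W$, then step 1 gives a path of $H$ inside $W$ from $w$ to $u$, and again the colors differ.

Otherwise $u$ lies on a long path $P$ and $w\in W$. Step 3 gives a path of $H$ from $w$ to $u$. Together with $(u,w)$ it forms a directed cycle, so it meets no long path other than $P$. Let $v$ be its first vertex on $P$. Then $y(w)\le x(v)$. Since $H$ is acyclic, $v$ is not after $u$ on $P$. So $x(v)$ is $0$ or the $y$-value of a vertex before $u$, and either way $x(v)<y(u)$. Hence $u$ and $w$ have different colors.
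\end{proof}

\end{document}
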